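\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gD}{\Delta}
\newcommand{\nx}{_{\bar x}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{On Erd\H{o}s--Ko--Rado for random hypergraphs:\\ the full range}
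\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each $k$-subset of $\{1,\ldots,n\}$ independently with probability $p$. When is every largest intersecting subfamily of the result a star? Hamm and Kahn answered this for $k<\sqrt{cn\log n}$, $c<1/4$, and conjectured that for all $k<n/2$ the only obstructions are generic cliques and Hilton--Milner families. We prove their conjecture. For $\sqrt{(n\log n)/5}\le k<n/2$ we also find the probability of the property up to $o(1)$, and hence its sharp threshold. For $n=2k+1$ the threshold is $3/4$.
\end{abstract}

\section{Introduction}

A recurring question about the classical extremal theorems is whether they survive passage to a sparse random substructure. For the Erd\H{o}s--Ko--Rado Theorem \cite{EKR} this was first asked by Balogh, Bohman and Mubayi \cite{BBM}. We begin with the terminology, most of which comes from their paper and from Hamm and Kahn \cite{HK}.

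Throughout, $n>2k$, $V=[n]$ and $\K=\binom Vk$. A \emph{clique} is a family of pairwise intersecting sets; it is \emph{trivial} if its members share a vertex. For $\G\sub\K$, the \emph{star} of $x$ is $\G_x=\{A\in\G:x\in A\}$, and $\G\nx=\G\sm\G_x$. We say $\G$ \emph{is EKR} if all its largest cliques are stars. Let $\h=\h_k(n,p)$ contain each member of $\K$ independently with probability $p$, and let $\gD$ be its maximum degree. Both $k$ and $p$ are functions of $n$, and ``a.s.'' means with probability tending to 1. Set
\[
m=p\binom nk,\qquad \vt=\binom{n-k}k\Big/\binom nk,\qquad q=1-\vt,\qquad \gL(t)=\binom mt q^{\binom t2}.
\]
Thus $\gL(t)$ is roughly the expected number of $t$-cliques that $\h$ would have if different pairs of edges intersected independently. Such cliques are called \emph{generic}.

The results of \cite{BBM} on EKR mostly concern $k<n^{1/2-\eps}$. Hamm and Kahn went past $\sqrt n$.

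\begin{thm}[{\cite[Theorem 1.2]{HK}}]\label{HK}
Fix $c<1/4$. If $k<\sqrt{cn\log n}$ and $\gL(\gD)=o(1)$ a.s., then $\h$ is a.s.\ EKR.
\end{thm}

They expected this to hold for $c<1/2$, and pointed out that beyond $1/2$ a second obstruction appears. A \emph{Hilton--Milner family} is a nontrivial clique in which all members but one share a vertex (cf.\ \cite{HM}). Let $\gL'(t)$ be $\gL(t)$ for $t\ge3$ and $0$ otherwise. Our first result is their Conjecture 1.4, which says that there is no third obstruction.

\begin{thm}\label{Conj}
Let $k<n/2$ and $p$ be arbitrary. If $\gL'(\gD)=o(1)$ a.s., and $\h$ a.s.\ contains no Hilton--Milner family of size at least $\gD$, then $\h$ is a.s.\ EKR.
\end{thm}

\noindent(In \cite[Section 9]{HK} Hilton--Milner families need not be nontrivial. That reading only strengthens the hypothesis.)

For small $k$ this reduces quickly to Theorem~\ref{HK}, so our work concerns
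\begin{equation}\label{range}
\sqrt{(n\log n)/5}\le k<n/2,
\end{equation}
where we prove more. Let $t_0$ be the largest integer $t\le m$ with $\gL(t)\ge1$. Since $\gL(0)=1$ and $\gL(t)/\gL(t-1)$ decreases, an integer $t\le m$ has $\gL(t)<1$ iff $t>t_0$. Set
\[
d=\binom{n-k-1}{k-1},\qquad \mu=p\binom{n-1}k\Pr(\mathrm{Bin}(d,p)\le1).
\]
For a given $x$, $\mu$ is the expected number of edges of $\h\nx$ that miss at most one edge of $\h_x$.

\begin{thm}\label{MT}
If $k$ satisfies \eqref{range} and $m\gg\log n$, then
\[
\Pr(\h\text{ is EKR})=e^{-\mu}\Pr(\gD>t_0)+o(1).
\]
\end{thm}

\noindent(When $m=O(\log n)$, $\h$ is itself a.s.\ a clique.) Here are some consequences.

\begin{cor}\label{Cor}
Assume \eqref{range}.

\noindent{\rm(a)} Theorem~\ref{HK} holds for every fixed $c<1/2$, and so does its converse if $m\gg\log n$.

\noindent{\rm(b)} If $k>\sqrt{cn\log n}$ with $c>1/2$ fixed, and $m\gg\log n$, then $\Pr(\h\text{ is EKR})=e^{-\mu}+o(1)$.

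\noindent{\rm(c)} Let $p^*=3/4$ if $n=2k+1$, and otherwise
\[
p^*=d^{-1}\max\Big\{\log\frac n{k\vt},\ 2\log\frac nk\Big\}.
\]
For fixed $\eps>0$, $\h$ is a.s.\ EKR if $p\ge(1+\eps)p^*$, and a.s.\ not EKR if $p\le(1-\eps)p^*$ and $m\gg\log n$.

\noindent{\rm(d)} If $n=2k+1$ and $p=\frac34+\frac{\log k}{8k}+\frac yk$ with $y$ fixed, then
\[
\Pr(\h\text{ is EKR})\to\exp\Big[-\frac9{4\sqrt\pi}e^{-4y}\Big].
\]
\end{cor}

Beyond the range of Theorem~\ref{HK}, we know of two earlier sufficient conditions. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} gave one for $k\le n/4$, with $p$ far above $p^*$. Hamm and Kahn \cite{HK2} proved EKR for $n=2k+1$ and $p>1-\eps$, with some fixed $\eps>0$. Part (c) also gives a positive answer to \cite[Question 1.4]{BBM}, which asks about $p=.99$ and $n/2-\sqrt n<k<n/2$.

Gauy, H\`an and Oliveira \cite{GHO} found the asymptotic size of a largest clique for most $p$, and proved stability for linear $k$ bounded away from $n/2$. The threshold $3/4$ was known for two related problems: the random Sperner theorem (Balogh and Krueger \cite{BK}) and random \emph{spanning} subgraphs of the Kneser graph (Balogh, Krueger and Luo \cite{BKL}).

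We borrow several ideas. Cliques are exposed one edge at a time, as in \cite{HK}. The Kleitman--Winston algorithm \cite{KW} is combined with Hoffman's bound, as in \cite{GHO}, and with the removal lemma of Das and Tran \cite{DT}, as in the enumeration of intersecting families by Yang \cite{Yang} and Li \cite{Li}. Cliques near a star are encoded by small connected certificates in the manner of Sapozhenko \cite{Sap}, and the use of successive approximations follows \cite{HK2}. The two main additions are a sharp estimate for the probability that a random set meets all members of a family (Lemma~\ref{meet}), and containers grown from a low-degree spectral approximation (Section~\ref{Large}), which are few enough even when $n=2k+1$.

Section~\ref{Main} derives the results from four lemmas. After preparations in Sections~\ref{Prelim} and \ref{Gen}, the lemmas are proved in Sections~\ref{Poisson}--\ref{Nec}.

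\medskip\noindent{\bf Usage.}
We write $\deg x=|\h_x|$, $\log=\ln$, and
\[
N=\tbinom nk,\quad M=\tbinom{n-1}{k-1},\quad D=\tbinom{n-k}k,\quad \alpha=k/n,\quad \vp=pM,\quad \gl=pd.
\]
So $\vp=\alpha m$ and $\vp\vt=(1-\alpha)\gl$. Unless stated otherwise we assume \eqref{range}, which gives $\vt\le e^{-k^2/n}\le n^{-1/5}$. We take $n$ large, pass to subsequences freely, and omit unimportant rounding.

\section{Main points}\label{Main}

Let $g(x)=\deg x-\max_{y\ne x}\deg y$. Call $A$ \emph{$x$-free} if $A\in\h\nx$ and $A$ misses at most one edge of $\h_x$. Let $W_x$ be the number of $x$-free edges, so that $\E W_x=\mu$. Set $W=W_x$ if $g(x)>0$, and $W=0$ if there is no such $x$.

If $W>0$, then an $x$-free edge and the edges of $\h_x$ that it meets form a clique of size at least $\gD$. As $x$ is the only vertex of degree $\gD$, this is a Hilton--Milner family, and EKR fails.

The following lemmas all assume $m\gg\log n$. In this case $\gD\le 0.6m$ a.s.

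\begin{lemma}\label{L1}
If $\vp<n^{1/10}$, then $\h$ a.s.\ contains a Hilton--Milner family of size $\gD+1$.
\end{lemma}

\begin{lemma}\label{L2}
If $\vp\ge n^{1/10}$, then for any $u=u(n)$,
\[
\Pr(W=0,\ \gD>u)=e^{-\mu}\Pr(\gD>u)+o(1).
\]
\end{lemma}

\begin{lemma}\label{L3}
If $\mu=O(1)$, then $\Pr(W=0,\ \gD>t_0,\ \h\text{ is not EKR})=o(1)$.
\end{lemma}

\begin{lemma}\label{L4}
If $\mu=O(1)$, then $\Pr(\gD\le t_0,\ \h\text{ is EKR})=o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MT}]
If $\vp<n^{1/10}$, then $\gl\to0$ and $\mu\to\infty$, and Lemma~\ref{L1} applies. Let $\vp\ge n^{1/10}$. If $\mu\to\infty$, then $W>0$ a.s.\ by Lemma~\ref{L2}. If $\mu=O(1)$, then by Lemmas~\ref{L3} and \ref{L4} EKR agrees with $\{W=0,\ \gD>t_0\}$ up to probability $o(1)$, and Lemma~\ref{L2} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Conj}]
Assume first \eqref{range}. If $m=O(\log n)$, then $m^2\vt\to0$ and $\h$ is a.s.\ a clique. A clique is either a star or contains a Hilton--Milner family of size $\gD+1$, so we are done. If $m\gg\log n$, the second hypothesis and Lemmas~\ref{L1} and \ref{L2} force $\vp\ge n^{1/10}$ and $\mu\to0$. The first hypothesis then gives $\gD>t_0$ a.s., and Theorem~\ref{MT} applies.

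Now let $2\le k<\sqrt{(n\log n)/5}$, the case $k=1$ being trivial. If $\vp\gg n^{-1/3}$, then $\gD\ge3$ a.s.\ (a second moment calculation, \cite[Proposition 4.4]{HK}), and Theorem~\ref{HK} applies. If $\vp=O(n^{-1/3})$, then $\gD\le3$ a.s. A minimal nontrivial clique is a Hilton--Milner family of size at least 3, so by hypothesis there is a.s.\ no nontrivial clique.
\end{proof}

For the corollary we need two estimates. Let $\gl_1=\log(1/(\alpha\vt))$ and $\gl_2=2\log(1/\alpha)$. Directly from the definitions,
\begin{equation}\label{mu}
m=(1-\alpha)\gl e^{\gl_1},\qquad \tfrac12(1+\gl)m(1-p)^d\le\mu\le(1+\gl)m(1-p)^{d-1}.
\end{equation}
If $\vp\ge n^{1/10}$, then $\gD\sim\vp$ a.s., and $(m/t)^t\le\binom mt\le(em/t)^t$ gives, a.s.,
\begin{equation}\label{Lam}
\gL(\gD)^{1/\gD}=\Theta(1/\alpha)\exp[-(1+o(1))(1-\alpha)\gl/2].
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor}]
If $n\ge2k+2$, then $d\ge\binom{k+1}2\gg\gl_1$. So by \eqref{mu}, $\mu\to0$ when $\gl\ge(1+\eps)\gl_1$, and $\mu\to\infty$ when $\gl\le(1-\eps)\gl_1$ and $m\to\infty$. If $n=2k+1$, then $d=k$ and $\mu=p\binom{2k}k(1-p)^{k-1}(1-p+kp)$. This changes from large to small at $p=3/4$, and tends to $9e^{-4y}/(4\sqrt\pi)$ for $p$ as in (d).

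By \eqref{Lam}, $\gD>t_0$ a.s.\ if $\gl\to\infty$ and $\gl\ge(1+\eps)\gl_2$, while $\gD\le t_0$ a.s.\ if $\alpha\to0$ and $1\le\gl\le(1-\eps)\gl_2$. Also, $\gl_1/\gl_2$ is bounded above by a constant less than 1 in (a), and below by a constant greater than 1 in (b). With Theorem~\ref{MT} this gives (b), (c) and (d).

For (a), suppose $\gL(\gD)=o(1)$ a.s. Then $m\to\infty$, as otherwise $\gD=0$ with probability $\Omega(1)$; hence $\gD\le m/2$ a.s. If $\vp<n^{1/10}$, we would get $\gL(\gD)\ge(2q^\gD)^\gD\ge1$ a.s. So \eqref{Lam} applies and gives $\gl\ge(1-o(1))\gl_2$. Thus $\mu\to0$, and Theorem~\ref{MT} gives EKR. Conversely, if $\h$ is a.s.\ EKR, then $\mu\to0$ and $\gD>t_0$ a.s. This improves to $\gL(\gD)=o(1)$ a.s., by \eqref{Lam} if $\gl>\log^3n$, and by Proposition~\ref{gap}(b) and \eqref{t0} below otherwise.
\end{proof}

\section{Large deviations and the Kneser graph}\label{Prelim}

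We use the Chernoff--Hoeffding and Bernstein bounds, including the hypergeometric case, without comment; see \cite[Chapter 2]{JLR}. Harris' Inequality \cite{Harris} says that increasing events in a product space are positively correlated. We also recall that a graph with $N$ vertices and maximum degree $D$ has at most $N(eD)^{j-1}$ connected sets of $j$ vertices.

\begin{prop}\label{match}
Let $G$ be a graph with $f$ edges and maximum degree at most $\psi\ge1/p$. With probability $1-O(\exp[-\Omega(pf/\psi)])$, the subgraph induced on a $p$-random set of vertices has a matching of size at least $pf/(16\psi)$. The implied constants are absolute.
\end{prop}

\begin{proof}
Let $Z$ be the matching number of this subgraph. Keep its edges independently with probability $a=1/(4p\psi)$. An edge of $G$ survives and meets no other survivor with probability at least $p^2a(1-2\psi pa)=p/(8\psi)$. So $\E Z\ge pf/(8\psi)$. Changing one vertex changes $Z$ by at most 1, and $Z\ge s$ is certified by $2s$ vertices. Talagrand's Inequality \cite[Theorem 2.29]{JLR} therefore gives $\Pr(Z<\E Z/2)=O(\exp[-\Omega(\E Z)])$.
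\end{proof}

The Kneser graph $\Gamma$ has vertex set $\K$, with disjoint sets adjacent. It is $D$-regular and its independent sets are our cliques. \emph{Neighbors} and edge counts $e(\cdot)$ always refer to $\Gamma$. For $\A\sub\K\nx$, let $\partial_x\A$ be the set of neighbors of $\A$ in $\K_x$; a single $A\in\K\nx$ has $d$ of them.

The adjacency matrix $\mathsf A$ of $\Gamma$ has eigenvalues $\xi_i=(-1)^i\binom{n-k-i}{k-i}$, $0\le i\le k$, with multiplicities $\binom ni-\binom n{i-1}$ \cite{Lov}. The $i$th eigenspace is called \emph{level} $i$, and $\one_{\K_x}$ lies in the sum of levels 0 and 1. We have $\xi_0=D$, $\xi_1=-d$, and
\begin{equation}\label{rho}
|\xi_i|\le\rho^{i-1}d\quad(i\ge1),\qquad\text{where }\ \rho=\frac{k-1}{n-k-1}\le1-\frac1k.
\end{equation}
So $\T:=I+\mathsf A/d$ is positive semidefinite, with norm $n/k$ attained on constants, and $\T\one_{\K_x}=\one$. For $S\sub\K$ and $h=\one_S-\one_{\K_x}$ it follows that
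\begin{equation}\label{Q}
\langle h,\T h\rangle=M-|S|+2e(S)/d\ge0.
\end{equation}
Also $\langle\one_S,\T\one_S\rangle\ge|S|^2/M$, which is Hoffman's bound:
\begin{equation}\label{Hoff}
\text{the average degree of $\Gamma[S]$ is at least }d(|S|/M-1).
\end{equation}

\begin{thm}[{\cite[Theorem 1.2, case $\ell=1$]{DT}}]\label{DT}
There is an absolute constant $C$ with the following property. If $2\le k<n/2$, $|S|=(1-a)M$ and $e(S)\le bMd$, where $|a|,b\le(n-2k)/(Cn)$, then for some $x$,
\[
|S\triangle\K_x|\le C(|a|+b)\frac n{n-2k}M.
\]
\end{thm}

\begin{prop}\label{mix}
For $\B\sub\K\nx$, $\F\sub\K_x$ and $0\le j\le k-2$,
\[
e(\B,\F)/d\le\tbinom{n-1}j|\B||\F|/M+\rho^{j+1/2}\sqrt{|\B||\F|}.
\]
\end{prop}

\begin{proof}
The block of $\mathsf A$ joining $\K\nx$ to $\K_x$ is the disjointness matrix of the $k$- and $(k-1)$-subsets of an $(n-1)$-set. Its singular values are $\sqrt{|\xi_i\xi_{i+1}|}$, $0\le i<k$, with multiplicities $\binom{n-1}i-\binom{n-1}{i-1}$. (Under the stabilizer of $x$, $\mathsf A$ acts on the $i$th isotypic component as a symmetric $2\times2$ matrix with a zero on the diagonal and eigenvalues $\xi_i,\xi_{i+1}$.)

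On either side let $\Pi$ project onto the singular spaces with $i\le j$, whose total dimension is $J=\binom{n-1}j$. By transitivity and the triangle inequality, $\|\Pi\one_\F\|\le|\F|\sqrt{J/M}$ and $\|\Pi\one_\B\|\le|\B|\sqrt{J/|\K\nx|}$. The top singular value is $\sqrt{dD}$ and $|\K\nx|=MD/d$, which gives the first term. By \eqref{rho}, the singular values with $i>j$ are at most $\rho^{j+1/2}d$.
\end{proof}

Finally, we describe the algorithm of \cite{KW}. To \emph{prune} a set $S$ along a clique $\C\sub S$, repeatedly take a vertex of maximum degree in $\Gamma[S]$, breaking ties by a fixed order. If it is not in $\C$, delete it. If it is in $\C$, \emph{record} it and delete its neighbors. The current set always contains $\C$. Given the initial set and a stopping rule depending only on the current set, the output is determined by the set of recorded vertices. We call $S$ \emph{$\beta$-sparse} if $\Gamma[S]$ has maximum degree at most $\beta d$.

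\section{Generics}\label{Gen}

Since $\log(1/\vt)=\Theta(k^2/n)$, \eqref{mu} gives
\begin{equation}\label{logm}
\log m\le O(k^2/n)+\log\gl.
\end{equation}

\begin{prop}\label{param}
{\rm(a)} If $\mu=\Omega(1/n)$, then $p\le0.9$ and $\gl=O(k^2/n)$.

\noindent{\rm(b)} If $\mu=O(1)$ and $m\to\infty$, then $m(1-p)^d\to0$, $\gl\ge k^2/(2n)$, $\log m=O(\gl)$ and $\vp\ge1/\vt$.
\end{prop}

\begin{proof}
(a) If $p>0.9$, then $n\mu\le n2^n(1+d)10^{1-d}\to0$, since either $d=k=(n-1)/2$ or $d\ge\binom{k+1}2\gg n$. The bound on $\gl$ follows from \eqref{mu} and \eqref{logm}.

(b) By \eqref{mu}, $(1-p)^d\to0$, so $\gl\to\infty$, so $m(1-p)^d\to0$ and $m\ge\vp\ge1/\vt$. If $p\le1/2$, then $(1-p)^d\ge e^{-2\gl}$, whence $2\gl\ge\log m\ge k^2/n$. If $p>1/2$, then $\gl\ge k/2$, and we use \eqref{logm}.
\end{proof}

Next we show that the largest degrees are well separated and not concentrated.

\begin{prop}\label{gap}
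Suppose $\vp\ge n^{1/10}$ and $p\le0.9$.

\noindent{\rm(a)} $\Pr(|g(x)|\le\vp^{1/3})=o(1/n)$.

\noindent{\rm(b)} If $s=o(\sqrt{\vp/\log n})$, then $\sup_u\Pr(|\gD-u|\le s)=o(1)$.
\end{prop}

\begin{proof}
The event $\mathcal E_x=\{|\deg x-\vp|\le3\sqrt{\vp\log n}\}$ fails with probability $O(n^{-4})$. Let $j=o(\sqrt{\vp/\log n})$. On $\mathcal E_x$, form $\h^j$ by adding to $\h$ a uniformly chosen set of $j$ new members of $\K_x$. If $\G$ is a possible outcome and $w=|\G_x|-j$, then
\[
\frac{\Pr(\mathcal E_x,\ \h^j=\G)}{\Pr(\h=\G)}=\prod_{i=1}^j\frac{(w+i)(1-p)}{(M-w-i+1)p}=\Big(1+O\big(\sqrt{\vp^{-1}\log n}\big)\Big)^j=1+o(1).
\]

(a) Let $s=\lceil\vp^{1/3}\rceil$, fix $I$, and take $j=10^is$ with $i\in[I]$. Given $\deg x$, the added edges form a uniform $j$-subset of $\K_x$. So, except with probability $ne^{-\Omega(j)}$, no $y\ne x$ lies in more than $2j/3$ of them. A value of $g(x)$ in $[-s,s]$ is then moved into $[j/3-s,\ j+s]$. These $I$ intervals are disjoint and positive, so
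\[
I\Pr(|g(x)|\le s)\le(1+o(1))\Pr(g(x)>0)+o(1/n)\le(1+o(1))/n.
\]
As $I$ is arbitrary, (a) follows.

(b) If $x$ is the first vertex of maximum degree in $\h$, it remains so in $\h^j$. Summing over $x$ gives $\Pr(|\gD-u|\le s)\le(1+o(1))\Pr(|\gD-u-j|\le s)+o(1)$. Apply this with $j=i(2\lceil s\rceil+1)$, $i\in[I]$.
\end{proof}

We may always assume that we are in one of two cases:
\[
\text{Case I: }\ n-2k=\Omega(k);\qquad\qquad\text{Case II: }\ n-2k=o(k).
\]
In Case II, $d$ and $D$ are $e^{o(k)}$, while $M$ and $N$ are $4^ke^{o(k)}$.

Call distinct $A,A'\in\K$ \emph{close} if $|A'\sm A|\le\sqrt n$. Each set is close to at most $b:=n^{2\sqrt n}$ others. For distinct $A,A'\in\K\nx$, let $c(A,A')=|\partial_xA\cap\partial_xA'|$.

\begin{prop}\label{close}
Suppose $\gl=O(k^2/n)$.

\noindent{\rm(a)} If $A,A'$ are not close, then $c(A,A')=o(d)$ and $pc(A,A')=o(1)$.

\noindent{\rm(b)} In Case I, $pb\le e^{-\Omega(k)}$.

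\noindent{\rm(c)} In Case II, $b=e^{o(k)}$, and $c(A,A')=o(d)$ for all distinct $A,A'$.
\end{prop}

\begin{proof}
With $j=|A'\sm A|$ we have $c(A,A')=\binom{n-k-1-j}{k-1}\le(1-\rho)^jd$. In Case II, $\rho\to1$, which gives (c). Always $\rho\ge\alpha$, so $j>\sqrt n$ implies $c(A,A')\le e^{-k/\sqrt n}d$; this gives (a), since $k/\sqrt n\to\infty$. In Case I, $\log d\ge(k-1)\log(n/k-1)=\Omega(k\log(n/k))$, whereas $\log(\gl b)=o(k\log(n/k))$ by \eqref{range}.
\end{proof}

\section{Proofs of Lemmas~\ref{L1} and \ref{L2}}\label{Poisson}

\begin{proof}[Proof of Lemma~\ref{L1}]
If $\alpha=\Omega(1)$, then $\vt$ is exponentially small and $\h$ is a.s.\ a nontrivial clique. A largest star and one more edge give the required family.

If $\alpha=o(1)$, then a.s.\ $\gD=o(|\h|)$ and $\gD\vt=o(1)$. Delete a uniformly chosen edge $A$ from $\h$ to get $\h^-$, and let $x$ be the first vertex of maximum degree in $\h^-$. A.s.\ $A$ lies outside a given largest star of $\h$, so $|\h^-_x|=\gD$ and $x\notin A$. Given $\h^-$, the edge $A$ is uniform in $\K\sm\h^-$, so it a.s.\ meets every member of $\h^-_x$. Then $\h^-_x\cup\{A\}$ is as required.
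\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
The event $\{g(x)>0\}$ is increasing in $\h_x$ and decreasing in $\h\nx$, and the reverse is true of $\{A\text{ is $x$-free}\}$. By Harris' Inequality, $\Pr(W>0)\le\mu\sum_x\Pr(g(x)>0)\le\mu$. So we may assume $\mu=\Omega(1)$. Then $p\le0.9$ and $\gl=O(k^2/n)$ by Proposition~\ref{param}. Since $\vp\ge\gl e^{k^2/n}/2$, also $\gl=O(\log\vp)$.

We first show that for each fixed $j\ge1$ the $j$th factorial moment satisfies
\begin{equation}\label{mom}
\E(W_x)_j\sim\mu^j.
\end{equation}
The lower bound is Harris' Inequality. For the upper bound let $\pi_i=\Pr(\mathrm{Bin}(i,p)\le1)$. Given that $A_1,\ldots,A_{j-1}$ are $x$-free, a further set $A$ is $x$-free with probability at most
\[
p\pi_{d-c}\le p\pi_d(1-p)^{-c},\qquad c=|\partial_xA\cap\partial_x\{A_1,\ldots,A_{j-1}\}|.
\]
By Proposition~\ref{close}, the sets $A$ close to no $A_i$ contribute at most $(1+o(1))\mu$ in total. The others contribute at most $jpb=o(1)$ in Case I, and at most $jb\,p\pi_de^{o(k)}=\mu e^{o(k)}/\binom{n-1}k=o(\mu)$ in Case II. This proves \eqref{mom}.

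Now condition on $A_1,\ldots,A_j$ being $x$-free. The conditioned hypergraph can be obtained from $\h$ by resampling the $A_i$'s and their neighbors in $\K_x$. Except with probability $o(1/n)$ this changes at most $\vp^{1/3}$ edges, so it changes $g(x)$ and $\deg x$ by at most $\vp^{1/3}$. By Proposition~\ref{gap} and symmetry, the conditional probability of $\{g(x)>0,\ \deg x>u\}$ is therefore
\[
\Pr(g(x)>0,\ \deg x>u)+o(1/n)=\big(\Pr(\gD>u)+o(1)\big)/n.
\]
Summing over $x$ and the $A_i$'s gives
\[
\E\big[(W)_j\one_{\{\gD>u\}}\big]=\mu^j\big(\Pr(\gD>u)+o(1)\big).
\]
If $\mu\to\infty$, take $u=-1$ and $j=1,2$; Chebyshev's Inequality gives $W>0$ a.s. Otherwise we may assume that $\mu$ and $\Pr(\gD>u)$ have positive finite limits. Then, given $\gD>u$, $W$ is asymptotically Poisson with mean $\mu$.
\end{proof}

\section{Small $\gl$}\label{Small}

Here we prove Lemma~\ref{L3} when $\gl\le\log^3n$. By Proposition~\ref{param}(b), $k^2/n\le2\log^3n$, and
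\begin{equation}\label{basic}
\alpha=n^{-1/2+o(1)},\quad m\vt=n^{1/2+o(1)},\quad \tfrac12\log n\le\log m\le\gl,\quad \mu\sim\gl me^{-\gl}.
\end{equation}
Also $q^t\sim e^{-\gl}$ whenever $t=\vp+O(\sqrt{\vp\log n})$. For $t=a\vt^{-1}\log n$ with $a=\Theta(1)$ we have $\gL(t)^{1/t}=n^{(1-a)/2+o(1)}$. Hence
\begin{equation}\label{t0}
t_0\sim\vt^{-1}\log n=O(\vp),\qquad \gL(t+1)/\gL(t)\le n^{-1/3}\ \text{ for }t\sim t_0.
\end{equation}

Set $L=\log^4n$ and $\delta=n^{-0.495}$. Suppose $|C|\le k$, and $C'$ is a uniform set of a given size at most $k$ in a ground set of size at least $n/2$. Then
\begin{equation}\label{tail}
\Pr(|C\cap C'|\ge L)\le(2ek^2/(nL))^L\le e^{-5L}.
\end{equation}
Call a family \emph{thin} if any two members share at most $L$ vertices. By \eqref{tail}, $\h$ is thin with probability $1-o(1/n)$. Counting pairs shows that
\begin{equation}\label{heavy}
\begin{gathered}
\text{a thin family of at most $2\vt^{-1}\log n$ sets has}\\
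\text{at most $L^2$ vertices of degree at least $\lfloor1/\vt\rfloor$.}
\end{gathered}
\end{equation}

A \emph{$j$-system} is a triple $(U,h,\A)$ in which $U\sub V$, $|U|\ge n-2jk$, and $\A$ is a thin family of at most $L/\vt$ subsets of $U$ with maximum degree at most $2/\vt$. We also require $h$ and the sizes of the members of $\A$ to lie in $[k-2jL,k]$. Let $f(\A)=f(U,h,\A)$ be the probability that a uniform $h$-subset of $U$ meets every member of $\A$.

\begin{lemma}\label{meet}
Every $L$-system satisfies $|f(\A)/q^{|\A|}-1|\le\delta$.
\end{lemma}

\begin{proof}
Let $K_j$ be the maximum of $f(\A)/q^{|\A|}$ over $j$-systems, so $1\le K_j\le K_{j+1}\le e^{2L}$. We show that for $j\le2L$ every $j$-system satisfies
\begin{equation}\label{boot}
|f(\A)/q^{|\A|}-1|\le n^{-1/2+o(1)}K_{j+1}.
\end{equation}
This gives $K_j\le1+K_{j+1}/10$, hence $K_{L+1}\le2+10^{-L}e^{2L}\le3$. The lemma is then \eqref{boot} with $j=L$.

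Fix $A\in\A$ and let $\A'=\A\sm\{A\}$. Let $B$ be a uniform $h$-subset of $U$, and let $\mathcal E$ be the event that $B$ meets all members of $\A'$. For $C\in\binom U{|A|}$ put $\phi(C)=\Pr(\mathcal E\mid B\cap C=\emptyset)$. Call $C$ \emph{tame} if it shares at most $L$ vertices with each member of $\A'$. In particular $A$ is tame.

Let $C,C'$ be tame, and let $\iota$ be an involution exchanging $C\sm C'$ with $C'\sm C$ and fixing everything else. If $B$ is uniform among sets missing $C$, then $\iota B$ is uniform among sets missing $C'$, and $\iota B\supseteq B\sm C'$. So if $\mathcal E$ holds for $B$ but not for $\iota B$, there are $F\in\A'$ and $v\in F\cap C'$ with
\begin{equation}\label{piv}
B\cap(F\sm C')=\emptyset\quad\text{and}\quad v\in B.
\end{equation}
There are at most $L^2/\vt$ choices for $(F,v)$. For each, \eqref{piv} has probability $O(\alpha\vt)$ given $B\cap C=\emptyset$.

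Given \eqref{piv} as well, $B\sm\{v\}$ is a uniform $(h-1)$-subset of $U\sm(C\cup(F\sm C')\cup\{v\})$. For $\mathcal E$ to hold, it must meet the traces on this ground set of the members of $\A'$ not containing $v$. These traces form a $(j+1)$-system with at least $|\A'|-2/\vt$ members, so this happens with probability $O(K_{j+1}q^{|\A'|})$. Exchanging the roles of $C$ and $C'$ as well, we get
\[
|\phi(C)-\phi(C')|=O(\alpha L^2K_{j+1}q^{|\A'|}).
\]

The average of $\phi(C')$ over all $C'$ is $\Pr(\mathcal E)=f(\A')$. By \eqref{tail}, the proportion of $C'$ that are not tame is less than $\alpha q^{|\A'|}$. Therefore $\phi(A)=f(\A')+O(\alpha L^2K_{j+1}q^{|\A'|})$. Finally,
\[
\Pr(B\cap A=\emptyset)=\exp\big[-h|A|/|U|+O(k^3/n^2)\big]=\big(1+O(n^{-1/2+o(1)})\big)\vt.
\]
Since $f(\A)=f(\A')-\Pr(B\cap A=\emptyset)\phi(A)$, it follows that
\[
|f(\A)-qf(\A')|\le n^{-1/2+o(1)}\vt K_{j+1}q^{|\A|}.
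\]
Removing the at most $L/\vt$ members of $\A$ one at a time gives \eqref{boot}.
\end{proof}

We first use this for cliques that are far from stars. Set $t_1=t_0+1+\lceil n^{-0.49}t_0\rceil$.

\begin{prop}\label{far1}
A.s.\ every clique $\C\sub\h$ with $|\C|\ge t_1$ has a vertex of degree more than $\frac78|\C|$.
\end{prop}

\begin{proof}
Write $t=t_1$. A counterexample contains a $t$-clique of maximum degree at most $0.9t$, as a random $t$-subset shows, and we may assume it is thin. The expected number of such cliques is $m^t/t!$ times the probability $P$ that independent uniform $A_1,\ldots,A_t\in\K$ form one.

Specify the set $Z$ of vertices of degree greater than $1/\vt$, and the traces $A_i\cap Z$. By \eqref{heavy}, $|Z|\le L^2$. If $u_v$ is the resulting degree of $v\in Z$, these traces occur with probability at most $\prod_v\alpha^{u_v}$.

Given the traces, expose the sets $A_i\sm Z$ in order. Each must meet those earlier ones whose traces are disjoint from its own. Unless we have already failed, these earlier sets form an $L$-system. At least $\binom t2-\sum_v\binom{u_v}2$ pairs have disjoint traces, so Lemma~\ref{meet} gives
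\[
P\le e^{\delta t}q^{\binom t2}(1+z)^n,\qquad z=\sum_{1/\vt<u\le0.9t}\tbinom tu\alpha^uq^{-\binom u2}.
\]
Since $q^{-t}=n^{1+o(1)}$, the $u$th term of $z$ is at most $(et\vt\alpha q^{-0.45t})^u\le n^{-0.04u}$. So $z=o(1/n)$. Also $m^t/t!\le\binom mte^{t^2/m}$ and $t/m\le\delta$. The expected number is thus $O(e^{2\delta t}\gL(t))$, which is $o(1)$ by \eqref{t0} and the choice of $t_1$.
\end{proof}

\begin{prop}\label{near1}
A.s., if a largest clique $\C$ of $\h$ has $1\le|\C\nx|\le\vp/4$ for some $x$, then $W>0$.
\end{prop}

\begin{proof}
An \emph{$x$-obstacle of size $s$} is a pair $\A\sub\h\nx$, $\R\sub\h_x$ such that $|\A|=s$, each member of $\A$ meets all of $\h_x\sm\R$, and $\Gamma$ contains a matching of $\R$ into $\A$. For a largest clique $\C$, the pair $\A=\C\nx$, $\R=\h_x\sm\C$ is an obstacle. Indeed, if some $\R'\sub\R$ violated Hall's condition, adding $\R'$ to $\C$ and deleting its neighbors would give a larger clique.

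With probability $1-o(1/n)$, $\h_x$ is thin, has size $\vp+O(\sqrt{\vp\log n})$, and has all degrees other than that of $x$ at most $1/\vt$. Condition on such an $\h_x$, and let $\nu=me^{-\gl}$. Suppose $|\R|\le s$, and specify $j\le2$ members of $\R$. Apply Lemma~\ref{meet} after deleting $x$ and these $j$ sets from $V$. It shows that the expected number of $A\in\h\nx$ missing the specified sets and meeting all of $\h_x\sm\R$ is at most $2\nu\vt^jq^{-s}$. Summing over $i=|\R|$, the expected number of obstacles of size $s$ is at most
\begin{equation}\label{obst}
\sum_{i\le s}\frac{(\deg x)^i}{i!}(2\nu\vt q^{-s})^i\frac{(2\nu q^{-s})^{s-i}}{(s-i)!}\le\frac{(3\mu q^{-s})^s}{s!}.
\end{equation}

For $s\le1/\vt$ this is at most $(9\mu)^s/s!$. For $1/\vt<s\le\vp/4$, \eqref{basic} and $n\le\vt^{-5}$ give
\[
\mu q^{-s}=O(\gl me^{-3\gl/4})=O(\gl m^{1/4})=O(\gl^2\vt^{-7/8})=o(s).
\]
So with probability $1-o(1/n)$ there is no $x$-obstacle with $\log n\le s\le\vp/4$.

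For $\C$ and $x$ as in the proposition we may therefore assume $\gD-\deg x\le|\C\nx|<\log n$. By Proposition~\ref{gap}(a), we may then assume $g(x)>0$. If $W=0$, some member of $\C\nx$ misses two members of $\R$.

To count obstacles with this extra property, specify that member of $\A$ and a member of $\R$, other than its partner in the matching, that it misses. This multiplies \eqref{obst} by at most $s^2\vt$. So the conditional probability of such an obstacle with $s<\log n$ is $O(\vt)$. That event is increasing in $\h\nx$, while $\{g(x)>0\}$ is decreasing. By Harris' Inequality, both occur with probability at most $O(\vt)\Pr(g(x)>0)+o(1/n)=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3} for $\gl\le\log^3n$]
A.s.\ $\gD\notin(t_0,t_1)$. For $t_0\le n^{0.9}$ this follows from Proposition~\ref{gap}(b). For $t_0>n^{0.9}$, \eqref{basic} gives $\gl\ge\log m\ge(1.4-o(1))\log n$, so $\gD\sim\gl/\vt>1.3t_0$ a.s.

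So we may assume $\gD\ge t_1$. By Proposition~\ref{far1}, a largest clique $\C$ has a vertex $x$ with $|\C\nx|<|\C_x|/7\le\gD/7\le\vp/4$. If $\C$ is nontrivial, Proposition~\ref{near1} gives $W>0$.
\end{proof}

\section{Large $\gl$}\label{Large}

We now prove Lemma~\ref{L3} for $\gl>\log^3n$. Let $\sigma$ be a small positive constant in Case I. In Case II let $\sigma=e^{-\eps k}$, where $\eps\le1/10$ is a small positive constant. Call $\A\sub\h\nx$ \emph{linked} if the bipartite subgraph of $\Gamma$ between $\A$ and $\h\cap\partial_x\A$ is connected.

\begin{prop}\label{far2}
A.s.\ every clique $\C\sub\h$ with $|\C|\ge\gD$ has $|\C\nx|\le\sigma\vp/2$ for some $x$.
\end{prop}

\begin{prop}\label{near2}
A.s., for all $x$, every linked $\A\sub\h\nx$ with $2\le|\A|\le\sigma\vp/2$ satisfies $|\h\cap\partial_x\A|>|\A|$.
\end{prop}

In Case I the first proposition holds for any fixed $\sigma$, and the second determines how small $\sigma$ must be. In Case II the second holds for any fixed $\eps$, and the first determines how small $\eps$ must be.

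\begin{proof}[Proof of Lemma~\ref{L3} for $\gl>\log^3n$]
Let $\C$ be a nontrivial largest clique, take $x$ from Proposition~\ref{far2}, and put $\A=\C\nx$. Then
\[
0\le\gD-\deg x\le|\A|-|\h\cap\partial_x\A|.
\]
The right side is a sum over the linked components of $\A$. By Proposition~\ref{near2}, each contributes a negative amount unless it is a single $x$-free edge, which contributes at most 1. Hence $W_x\ge\max\{1,\gD-\deg x\}$.

If $n\mu\to0$, this a.s.\ happens for no $x$. Otherwise Proposition~\ref{param} gives $p\le0.9$ and $k^2/n=\Omega(\log^3n)$, so $\vp\ge n^6$. By Markov's Inequality, a.s.\ all $W_x$ are at most $\vp^{1/3}$. Proposition~\ref{gap}(a) then gives $g(x)>0$, so $W>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far2} in Case I]
Fix a small $\beta>0$. Prune $\K$ along $\C$ until the current set $S$ is $\beta$-sparse or has size at most $(1-\beta)M$. While $|S|\ge2M$, each recorded vertex removes at least a $d/(2M)$ fraction of $S$, by \eqref{Hoff}. Afterwards each removes at least $\beta d$ vertices. So the recorded set $Y\sub\h$ has size at most $y=O(\vp\gl^{-1}\log n)$. The expected number of subsets of $\h$ of size at most $y$ is at most
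\[
(em/y)^y=\exp[O(\vp\gl^{-1}\log n\log(n\gl))]=e^{o(\vp)}.
\]
We may therefore ignore any event that, for each $Y$, has probability $e^{-\Omega(\vp)}$ given $Y\sub\h$. Note that $|Y|=o(\vp)$.

If $|S|\le(1-\beta)M$, we get $|\C|\le|\h\cap S|\le(1-\beta/2)\vp$, which is a.s.\ less than $\gD$. Otherwise $S$ is $\beta$-sparse, so $|S|\le(1+\beta)M$ by \eqref{Hoff}, and $e(S)\le\beta Md$. Theorem~\ref{DT} gives an $x$, determined by $Y$, with $|S\sm\K_x|=O(\beta M)$. Then $|\C\nx|\le|\h\cap(S\sm\K_x)|=O(\beta\vp)$, and we choose $\beta$ small in terms of $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far2} in Case II]
Here pruning all of $\K$ would record too many vertices, so we start from a good approximation instead. Let $\beta\le1/4$ be a constant to be chosen. Implied constants in this proof depend on neither $\beta$ nor $\eps$. Note that $\gl\ge k/5$ by Proposition~\ref{param}(b), that $D\le2d$, and that $\|\T\|\le3$.

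Define $\tau(S)=\max\{M-|S|,\ e(S)/d\}$. Given a clique $\C$, choose among the $\beta$-sparse sets containing $\C$ one, $S$, that minimizes $\tau=\tau(S)$. Since $\C$ is itself a candidate, $\tau\le M$. By \eqref{Q}, $|S|\le M+2\tau$, and $h=\one_S-\one_{\K_1}$ satisfies
\begin{equation}\label{energy}
\langle h,\T h\rangle\le3\tau.
\end{equation}
If $\tau\le\sigma^2M$, Theorem~\ref{DT} gives an $x$ with $|\C\nx|=O(n\sigma^2M)$. This is less than $\sigma\vp/2$, since $p\ge1/d=e^{-o(k)}$. So we assume $\tau>\sigma^2M$, whence $p\tau>e^{1.1k}$. We show that a.s.\ every such $\C\sub\h$ has $|\C|<\gD$. The first three steps are deterministic.

\smallskip\noindent\emph{Step 1: a spectral approximation.}
Let $j=\lfloor k/10\rfloor$, and let $E$ be the sum of the levels up to $j$. Then $\dim E=\binom nj\le e^{0.41k}$. By \eqref{rho}, $\T\ge1-\rho^j\ge1/11$ on $E^\perp$. Since $\one_{\K_1}\in E$, \eqref{energy} shows that $\one_S$ is within Euclidean distance $\sqrt{33\tau}$ of $E$.

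Fix a 1-net of the ball of radius $\sqrt N$ in $E$ with at most $(3\sqrt N)^{\dim E}$ points. Let $\mathfrak R$ be the collection of sets $\{A:w(A)\ge1/2\}$, for $w$ in the net. Then $|\mathfrak R|\le\exp[e^{k/2}]$, and some $R_0\in\mathfrak R$ has $|R_0\triangle S|=O(\tau)$.

\smallskip\noindent\emph{Step 2: a set containing $\C$.}
Start with $R=R_0$. While some $A\in\C$ has at least $d/2$ neighbors in $R$, delete these neighbors from $R$. As $A\in S$ and $S$ is $\beta$-sparse, each step deletes at least $d/4$ members of $R_0\sm S$. So there are $O(\tau/d)$ steps, and at the end $|R\triangle S|=O(\tau)$.

Let $S_1$ consist of the members of $\K$ with fewer than $d/2$ neighbors in $R$. Then $\C\sub S_1$. Since $\T\one_S-\one=\T h$ and $\|\T h\|^2\le9\tau$, we have $\|\T\one_R-\one\|^2=O(\tau)$. Thus all but $O(\tau)$ sets $A$ satisfy $|(\T\one_R)(A)-1|<1/2$. Such an $A$ lies in $S_1$ iff it lies in $R$. So $|S_1\triangle R|=O(\tau)$.

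\smallskip\noindent\emph{Step 3: pruning.}
Prune $S_1$ along $\C$ until the current set is $\beta$-sparse or has size at most $M-\tau$. Call the result $S_2$. As $|S_1|\le M+O(\tau)$ and $D\le\tau$, we delete $O(\tau)$ vertices and record $O(\tau/(\beta d))$. So, for an absolute constant $C_0$,
\[
|S_2\triangle R_0|\le C_0\tau\qquad\text{and}\qquad|S_2|\le M+C_0\tau.
\]
If $|S_2|>M-\tau$, then $S_2$ is $\beta$-sparse, so $\tau(S_2)\ge\tau$ by the choice of $S$. Hence
\begin{equation}\label{alt}
\text{either $|S_2|\le M-\tau$, or $S_2$ is $\beta$-sparse and $e(S_2)\ge\tau d$.}
\end{equation}
We now fix $\beta=1/(16(C_0+1))$.

\smallskip\noindent\emph{Step 4: the union bound.}
The set $S_2$ is determined by $\tau$, $R_0$, and the two sets of $O(\tau/(\beta d))$ members of $\C$ used in Steps 2 and 3. Now $Nd/\tau\le e^{(2\eps+o(1))k}$ and $k/d\le5p$. So for each $\tau$, the logarithm of the number of possible pairs $(R_0,S_2)$ is at most
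\[
e^{k/2}+O(\eps k\tau/(\beta d))=O(\eps/\beta)\,p\tau.
\]
There are only $e^{O(k)}$ possible values of $\tau$.

For a fixed pair, Bernstein's Inequality gives
\[
|\h\cap S_2|-|\h\cap R_0|\le p(|S_2|-|R_0|)+p\tau/2
\]
except with probability $\exp[-\Omega(p\tau)]$. Under the second alternative in \eqref{alt}, Proposition~\ref{match} gives a matching of size at least $(C_0+1)p\tau$ in $\Gamma[\h\cap S_2]$, with a similar exceptional probability. If $\eps$ is small enough, these statements a.s.\ hold for all $\tau$ and all pairs.

By Hoeffding's Inequality, $\big||\h\cap X|-p|X|\big|>e^k$ has probability at most $\exp[-e^{0.6k}]$ for each $X\sub\K$. So a.s.\ this happens neither for $X=\K_1$ nor for any $X\in\mathfrak R$. Then $\gD\ge\vp-e^k$ and $|\h\cap S_2|\le p|S_2|+p\tau/2+e^k$. A clique omits at least one end of each edge of a matching. So under either alternative in \eqref{alt},
\[
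|\C|\le\vp-p\tau/2+e^k<\gD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{near2}]
\emph{Expansion.} For $\gamma>0$ and $\F\sub\K_x$, let $\B(\F)$ consist of the members of $\K\nx$ with at least $(1-\gamma)d$ neighbors in $\F$. If $|\F|\le\sigma M$ and $\sigma\binom{n-1}j\le\gamma<1/2$, Proposition~\ref{mix} gives
\[
(1-2\gamma)^2|\B(\F)|\le\rho^{2j+1}|\F|.
\]
In Case I take $j=0$. In Case II take $j=\lfloor\eps'k\rfloor$, with $\eps'>0$ so small that $\binom nj\le e^{\eps k/2}$. Either way $\rho^{2j+1}\le1-\Omega(1)$. So we can fix $\gamma>0$ (and $\sigma=\gamma$ in Case I) such that
\begin{equation}\label{expand}
|\F|\le\sigma M\quad\Longrightarrow\quad|\B(\F)|\le(1-\gamma)|\F|.
\end{equation}

\smallskip\noindent\emph{Light edges.} Fix a small $\eta>0$, and call $A\in\h\nx$ \emph{light} if it has fewer than $\eta\gl$ neighbors in $\h_x$. We claim that a.s., for all $x$,
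\begin{equation}\label{light}
\text{no two light edges have a common neighbor in $\h_x$.}
\end{equation}
If $\gl\gg\log m$, there are a.s.\ no light edges at all. So suppose $\gl=O(\log m)$. Then $\gl=O(k^2/n)$ by \eqref{logm}, $\log m=O(k)$, and $n\gl=m^{o(1)}$. Since $(1-p)^d\le1/m$, for $d/2\le d'\le2d$ we have
\[
\Pr(\mathrm{Bin}(d',p)\le2\eta\gl)\le(e/\eta)^{2\eta\gl}(1-p)^{d'-2\eta d}\le m^{-d'/d+\eta'},
\]
where $\eta'\to0$ as $\eta\to0$.

The expected number of choices of $x$ and two edges of $\h\nx$ with a common neighbor in $\h_x$ is $m^{1+o(1)}$. Those with $c(A,A')=o(d)$ therefore contribute at most $m^{-1+\eta'+o(1)}$ expected violations of \eqref{light}. By Proposition~\ref{close}, only close pairs in Case I remain. They contribute at most $nm\cdot pb\cdot m^{-1+\eta'}$, which is $o(1)$ for small $\eta$, since $pb\le m^{-\Omega(1)}$. This proves \eqref{light}.

The same bound on $pb$ shows that, in Case I with $\gl=O(\log m)$, a.s.\ each edge of $\h$ is close to $O(1)$ others. We assume this and \eqref{light} from now on.

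\smallskip\noindent\emph{Certificates.} Suppose $\A$ is linked, $2\le s:=|\A|\le\sigma\vp/2$, and $|\h\cap\partial_x\A|\le s$. By \eqref{light} some member of $\A$ is not light, so $s\ge\eta\gl$. Build $\cS\sub\A$ greedily, adding any member with more than $\gamma d$ neighbors in $\K_x\sm\partial_x\cS$, and let $\F=\partial_x\cS$ at the end. Then $\A\sub\B(\F)$, so
\begin{equation}\label{cert}
|\h\cap\F|\le s\le|\h\cap\B(\F)|.
\end{equation}
With $u=\max\{s,\lceil p|\F|\rceil\}$, we also have $|\cS|\le|\F|/(\gamma d)\le u/(\gamma\gl)$.

We claim that $u\gg\log m$. If $\gl\gg\log m$, this follows from $|\F|\ge d$. Otherwise, for each fixed $J$, Proposition~\ref{close} and the bound on close edges show that $\A$ has $J$ members with pairwise $c(A,A')=o(d)$. Each has at least $(1-\gamma)d$ neighbors in $\F$. So $|\F|\gg d$, and $u\gg\gl=\Omega(\log m)$.

Next, choose a maximal family $\cS'$ of non-light members of $\A$ with pairwise disjoint neighborhoods in $\h_x$. Then $|\cS'|\le s/(\eta\gl)$. In the connected bipartite graph between $\A$ and $\h\cap\partial_x\A$, each non-light member of $\A$ is within distance 2 of $\cS'$. By \eqref{light}, every vertex is then within distance 5 of $\cS'$. So $\cS\cup\cS'$ lies in a connected set $Y\sub\h$ with $|Y|\le11|\cS\cup\cS'|=O(u/\gl)$.

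\smallskip\noindent\emph{The union bound.} Fix $x,s,Y$ and $\cS\sub Y$, which determine $\F$ and $u$. Given $Y\sub\h$, \eqref{cert} has probability $e^{-\Omega(u)}$. Indeed, if $s\le(1-\gamma/2)p|\F|$, this is the lower tail bound for $|\h\cap\F|$. Otherwise $p|\F|\le2s\le\sigma\vp$, and \eqref{expand} gives $p|\B(\F)|\le(1-\gamma/2)s$. Since $|Y|=o(s)$, the upper tail bound for $|\h\cap\B(\F)|$ then applies.

The expected number of connected $j$-sets in $\h$ is at most $m(epD)^{j-1}$, and $pD\le n\gl$. So the total probability is at most
\[
\sum_{u\gg\log m}num\,(2en\gl)^{O(u/\gl)}e^{-\Omega(u)}=o(1),
\]
because $\log(n\gl)=o(\gl)$ and $\log n=O(\log m)$.
\end{proof}

\section{Necessity}\label{Nec}

It remains to prove Lemma~\ref{L4}. We may assume $\Pr(\gD\le t_0)=\Omega(1)$. By \eqref{Lam} this forces $\gl\le\log^3n$, so we are in the setting of Section~\ref{Small}. Some $t=\vp+O(\sqrt{\vp\log n})$ has $\gL(t)\ge1$, whence $e^{-\gl}\sim q^t=\Omega(\alpha^2)$. Then \eqref{basic} gives $\gl\vp\alpha=O(\mu)=O(1)$, and so
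\begin{equation}\label{sparse}
t_0^2/m=O(\vp\alpha)=o(1).
\end{equation}

Now let $t=t_0-\lceil\sqrt{t_0}/\log n\rceil$. By \eqref{t0}, $\gL(t)\ge e^{\sqrt t/3}$. By Proposition~\ref{gap}(b), a.s.\ $\gD\notin[t,t_0]$. It is therefore enough to show that $\h$ a.s.\ contains a $t$-clique.

Call a clique \emph{good} if it is thin and has maximum degree at most $1/\vt$. Let $P_j$ be the probability that $j$ independent uniform members of $\K$ form a good clique. Fix a good clique of size $j<t$. By Lemma~\ref{meet}, a uniform $A\in\K$ meets all its members with probability at least $(1-\delta)q^j$. For each of the at most $L^2$ vertices $v$ of degree $\lfloor1/\vt\rfloor$ (see \eqref{heavy}), the same lemma shows that $A$ does this and contains $v$ with probability $O(\alpha q^j)$. By \eqref{tail}, $A$ violates thinness with probability at most $te^{-5L}$. Hence
\begin{equation}\label{extend}
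P_{j+1}\ge(1-2\delta)q^jP_j.
\end{equation}

Let $X$ be the number of good $t$-cliques in $\h$ if $\h$ is thin, and $0$ otherwise. Given that $\h$ contains a particular good clique, it is still a.s.\ thin by \eqref{tail}. So $\E X\sim m^tP_t/t!$.

To bound $\E X^2$, consider two good cliques with $i$ common members and thin union, and expose the common members \emph{last}. The two private parts are good cliques with probability $P_{t-i}^2$. Each common member must then meet all sets exposed before it, and these form a $0$-system unless we have already failed. By Lemma~\ref{meet},
\[
\E X^2\le\sum_{i=0}^t\frac{m^{2t-i}}{i!\,(t-i)!^2}\,P_{t-i}^2\,e^{\delta i}q^{2i(t-i)+\binom i2}.
\]
Using \eqref{extend} to compare $P_{t-i}$ with $P_t$, we get
\[
\frac{\E X^2}{(\E X)^2}\le(1+o(1))\sum_{i=0}^ta_i,\qquad a_i=\tbinom ti^2i!\,m^{-i}q^{-\binom i2}e^{6\delta i}.
\]
Since $a_0=1$, it suffices to show $\sum_{i\ge1}a_i=o(1)$.

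For $i\le t/2$ we have $a_i\le(2t^2q^{-i/2}/m)^i/i!$. If $i\le1/\vt$, this is at most $(4t^2/m)^i/i!$, and \eqref{sparse} applies. If $i>1/\vt$, it is at most $n^{-(1/4-o(1))i}$, since $t^2\vt/m=n^{-1/2+o(1)}$ and $q^{-t/4}=n^{1/4+o(1)}$. So the terms with $1\le i\le t/2$ sum to $o(1)$.

Finally let $i=t-j>t/2$. Put $y=m/t=n^{1/2+o(1)}$ and $Z=m^t/t!\ge y^t$. Then $i!\,m^{-i}\le Z^{-i/t}$ and $q^{-\binom i2}\le(Z/\gL(t))^{i^2/t^2}$. Also $\delta t=o(\sqrt t)$ by \eqref{sparse}. Therefore
\[
a_i\le\tbinom tj^2y^{-j(1-j/t)}e^{-\sqrt t/13}.
\]
If $j>t/\log n$, then $\binom tj^2\le(e\log n)^{2j}\le y^{j/2}$, so $a_i\le e^{-\sqrt t/13}$. If $j\le t/\log n$, then $y^{j/t}\le e$, and
\[
\tbinom tj^2(e/y)^j\le\exp\big[2t\sqrt{e/y}\big]=e^{o(\sqrt t)},
\]
again by \eqref{sparse}. So these terms also sum to $o(1)$, and $X>0$ a.s.\qed

\end{document}
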